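\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\K}{\mathbf{K}}
\newcommand{\ce}{\mathfrak{C}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lea}{\leq_{\K}}
\newcommand{\gtp}{\mathbf{tp}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dnf}{\mathbin{\downarrow}}

\title[Simple independence relations and the tree property]{Simple independence relations and the tree property in abstract elementary classes}
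\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48. Secondary 03C45, 03C55}

\begin{document}

\begin{abstract}
We remove the locality hypothesis from the main theorem of Grossberg and Mazari-Armida on simple independence relations.

\begin{theorem*}
An AEC with a monster model and a simple independence relation does not have the tree property.
\end{theorem*}

We also remove it from their bound on the number of small Galois-types, extend that bound to every degree of inconsistency, and improve it for supersimple relations. First-order examples attain the resulting bounds, including those on the height and width of a tree. Finally, we construct an AEC which has a simple independence relation but has none with the $(<\aleph_0)$-witness property for singletons, and we show that the converse of the theorem is false.
\end{abstract}

\maketitle
\tableofcontents

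\section{Introduction}

Shelah \cite{sh93} defined a first-order theory to be \emph{simple} when it omits the tree property. Two other descriptions were found in the nineties. Kim and Pillay \cite{kim0,kipi} showed that simplicity amounts to the existence of a well-behaved independence relation with type-amalgamation. Casanovas \cite{cas} characterized simplicity and supersimplicity by counting pairwise inconsistent small partial types; see also Lessmann \cite{les}.

Grossberg and Mazari-Armida \cite{gm} brought these three points of view to abstract elementary classes (AECs). They introduced simple independence relations, a tree property, and a function $NT(\mu,\lambda,\kappa)$. The latter measures how many Galois-types there can be over submodels of size at most $\mu$ of a model of size $\lambda$, if no $\kappa$ of them have a common realization. For a simple independence relation $\dnf$, with $\kappa(\dnf)\leq\mu\leq\lambda$ and $\mu^{<\ell(\dnf)}=\mu$, they proved that $NT(\mu,\lambda,\aleph_0)\leq\lambda^{\kappa(\dnf)}+2^\mu$, and they deduced that the $2$-tree property fails \cite[5.12, 5.14]{gm}. They obtained the stronger inequality
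\begin{equation}\label{old}
NT(\mu,\lambda,(2^\mu)^+)\leq\lambda^{\kappa(\dnf)}+2^\mu,
\end{equation}
and with it the failure of the tree property, when $\dnf$ also has the $(<\aleph_0)$-witness property for singletons or is supersimple \cite[6.2, 6.3, 7.6]{gm}. Whether these assumptions are needed was left open \cite[5.15, \S 8]{gm}.

The purpose of this paper is to show that they are not needed, and to find the right bounds. Write $\kappa_\alpha(\dnf)$ for the local character cardinal for types of length $\alpha$, and put $\theta=\kappa_1(\dnf)$ and $\mu^*=\mu+\kappa_\mu(\dnf)$. The assumptions on $\mu$ made in \cite{gm} imply that $\theta\leq\kappa(\dnf)\leq\mu=\mu^*$.

\medskip
\noindent\textbf{Theorem.} Let $\K$ be an AEC with a monster model and let $\dnf$ be a simple independence relation. Put $\sigma=\theta+\LS(\K)$.
\begin{enumerate}
\item (Theorem \ref{main}) If $\sigma\leq\mu\leq\lambda$ and $\kappa\geq 2$, then
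\[ NT(\mu,\lambda,\kappa^+)\leq\lambda^{\theta}+\kappa^{\mu^*}. \]
If $\dnf$ is supersimple, then $\lambda^\theta$ can be replaced by $\lambda$.
\item (Corollary \ref{ntp}) $\K$ does not have the tree property. In fact the $(\mu,\lambda,k)$-tree property fails whenever $\mu>\theta$, $\lambda>2^{\sigma^*}$ and $k<\omega$.
\item (Theorem \ref{trees}) Sufficiently wide trees of height $\theta^+$ are still excluded if $k$ is replaced by any infinite cardinal and the parameter sets are allowed any fixed size.
\end{enumerate}

Taking $\kappa=2^\mu$ in (1) gives \eqref{old} for every simple independence relation. The proofs use neither symmetry nor the uniformity of local character. We complement the theorem with examples.

\medskip
\noindent\textbf{Theorem.}
\begin{enumerate}
\item (Propositions \ref{sharp}, \ref{luzin}) For each $\theta$ there is a first-order theory for which the range of $(\mu,\lambda)$ in (2) is exact, and equality holds in (1) for all $\kappa\leq 2^\mu$. Under GCH, the term $\kappa^{\mu^*}$ cannot in general be lowered to $\kappa+2^{\mu^*}$.
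\item (Theorem \ref{example}) There is an unstable AEC with a simple independence relation, on which no simple independence relation is supersimple or has the $(<\aleph_0)$-witness property for singletons.
\item (Proposition \ref{converse}) There is an AEC with a monster model which has neither the tree property nor a simple independence relation.
\end{enumerate}

The second item shows that our theorem applies to classes not covered by \cite[6.3, 7.6]{gm}. It also provides the first and third of the examples requested in \cite[Question 8.7]{gm}. The last item answers \cite[Question 8.3]{gm} negatively.

The difficulty lies at limit stages. Type-amalgamation combines non-forking types one at a time, but after $\omega$ steps the result may fork, and then the process stops. We avoid this by changing the base before starting. Inside a fixed model $M$, every small type extends to a small type which has no forking extension over any submodel of $M$. We call such types \emph{terminal}. The bound for pairwise inconsistent families shows that many of the given types are consistent with one terminal type, and above that type the limit stages cannot fork.

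Simple independence has also been studied in a categorical setting, by Kamsma \cite{kam,kam2} and by Kamsma and Rosick\'y \cite{kr}. Their simple independence relations satisfy a \emph{union} axiom, which is a continuity assumption of the kind that we do without.

Section 2 fixes the terminology. Section 3 recalls the counting function and the tree property and introduces terminal types. Section 4 proves the bounds and the failure of the tree property. Section 5 contains the examples, and Section 6 records what remains open.

\section{Preliminaries}

We refer to \cite{bal} for background on AECs, and we follow the terminology of \cite{gm}.

\begin{hypothesis}
$\K$ is an AEC with a monster model $\ce$; that is, it has amalgamation, joint embedding and no maximal models.
\end{hypothesis}

\subsection{Basic concepts}
Sets are small subsets of $\ce$ and models are small $\lea$-submodels of $\ce$. By coherence, an inclusion between models is an instance of $\lea$. Every isomorphism between models extends to an automorphism of $\ce$.

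The Galois-type $\gtp(a/A)$ is identified with the orbit of $a$ under $\Aut_A(\ce)$, and $\gS(A)$ is the set of types of single elements over $A$. Types are types of single elements unless we say otherwise. Recall that $|\gS(M)|\leq 2^{\|M\|+\LS(\K)}$. A family of types is \emph{consistent} if one element of $\ce$ realizes all of them. Increasing chains need not be strictly increasing.

\subsection{Independence relations}

\begin{defin}[{\cite[2.9]{gm}}]
An \emph{independence relation} is an $\Aut(\ce)$-invariant relation $A\dnf_M B$, between sets $A,B$ and models $M$, with the properties below. We say that $\gtp(\bar a/B)$ \emph{does not fork over} $M$ when $\bar a\dnf_M B$.
\begin{enumerate}
\item (Monotonicity) The relation is preserved when $A$ and $B$ are replaced by subsets.
\item (Normality) $A\dnf_M B$ implies $A\cup M\dnf_M B\cup M$.
\item (Base monotonicity) $A\dnf_M B$ and $M\lea N\subseteq B$ imply $A\dnf_N B$.
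\item (Existence) For $M\lea N$, each type of any length over $M$ has an extension to $N$ which does not fork over $M$.
\item (Transitivity) $M\lea N$, $A\dnf_M N$ and $A\dnf_N B$ imply $A\dnf_M B$.
\end{enumerate}
\end{defin}

Existence and transitivity give \emph{extension}: if $R\lea N\lea N'$ and $q\in\gS(N)$ does not fork over $R$, then some extension of $q$ to $N'$ does not fork over $R$.

Let $\kappa_\alpha(\dnf)$ be the least infinite $\lambda$ such that each type of length $\alpha$ over a model does not fork over some submodel of size at most $\lambda$. It is $\infty$ if there is no such $\lambda$.

\begin{defin}[{\cite[2.11, 5.1, 7.1]{gm}}]
An independence relation may have the following properties.
\begin{enumerate}
\item (Symmetry) $A\dnf_M B$ implies $B\dnf_M A$.
\item (Type-amalgamation) Suppose that $M\subseteq A,B\subseteq N$, where $M,N$ are models, and that $A\dnf_M B$. Let $q_1,q_2$ be types of any length over $A,B$ respectively, which agree on $M$ and do not fork over $M$. Then they have a common extension to $N$ which does not fork over $M$.
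\item (Local character) $\kappa_\alpha(\dnf)<\infty$ for all $\alpha$.
\item (Uniform local character) There are cardinals $\kappa,\ell$, with $\kappa$ infinite, such that $\kappa_\alpha(\dnf)\leq\kappa+\alpha^{<\ell}$ for all $\alpha$. The least such pair is denoted by $(\kappa(\dnf),\ell(\dnf))$.
\item (Finite local character) If $\gamma$ is a limit ordinal and $\langle M_i:i\leq\gamma\rangle$ is increasing and continuous, then each $p\in\gS(M_\gamma)$ does not fork over some $M_i$ with $i<\gamma$.
\item ($(<\aleph_0)$-witness property for singletons) If $M\lea N$ and $a\dnf_M B$ for all finite $B\subseteq N$, then $a\dnf_M N$.
\end{enumerate}
The relation is \emph{simple} if it satisfies (1), (2) and (4). It is \emph{supersimple} if it also satisfies (5).
\end{defin}

For a simple first-order theory $T$, non-forking is a simple independence relation on $(\Mod(T),\preceq)$ with $\kappa_\alpha(\dnf)\leq\alpha+|T|$, and it is supersimple if $T$ is \cite{kim0,kipi}. We use this only in the examples.

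\begin{nota}\label{not}
Given an independence relation $\dnf$ with local character, put
\[ \theta=\kappa_1(\dnf),\qquad \mu^*=\mu+\kappa_\mu(\dnf),\qquad
\delta=\begin{cases}\aleph_0&\text{if $\dnf$ has finite local character,}\\ \theta^+&\text{otherwise.}\end{cases} \]
Thus, for infinite $\lambda$, the cardinal $\lambda^{<\delta}$ is $\lambda$ in the first case and $\lambda^\theta$ in the second.
\end{nota}

The induction in the next lemma follows \cite[7.3, 7.15]{gm}.

\begin{lemma}\label{bases}
Let $\dnf$ be an independence relation with local character.
\begin{enumerate}
\item If $\langle N_i:i\leq\delta\rangle$ is increasing and continuous, then each $p\in\gS(N_\delta)$ does not fork over some $N_i$ with $i<\delta$.
\item If $\|M\|=\lambda\geq\LS(\K)$, there is a family $\mathcal R$ of at most $\lambda^{<\delta}$ submodels of $M$, each of size at most $\theta+\LS(\K)$, such that each $p\in\gS(M)$ does not fork over some member of $\mathcal R$.
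\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta=\theta^+$. Then (1) follows from the regularity of $\theta^+$ and base monotonicity. For (2), take all submodels of size at most $\theta$.

Suppose that $\dnf$ has finite local character. Then (1) is immediate. For (2), choose by induction on $|s|$ a model $M_s\lea M$ of size at most $\LS(\K)$ for each finite $s\subseteq M$, so that $s\subseteq M_s$ and $M_s\subseteq M_t$ when $s\subseteq t$. For $X\subseteq M$, let $M_X$ be the directed union of the $M_s$ with $s\subseteq X$. It is a submodel of $M$.

We show by induction on $|X|$ that each $p\in\gS(M_X)$ does not fork over $M_s$ for some finite $s\subseteq X$. For finite $X$ this follows from existence. Otherwise write $X$ as the union of an increasing continuous chain $\langle X_i:i<|X|\rangle$ of smaller sets. The type $p$ does not fork over some $M_{X_i}$. Apply the induction hypothesis to $p\rest M_{X_i}$ and use transitivity. The case $X=M$ shows that the models $M_s$ form the required family.
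\end{proof}

\section{The basic notions}

We first recall the two notions that we wish to bound.

\begin{defin}[{\cite[3.1, 3.3]{gm}}]
Let $\gS(M,\leq\mu)$ be the union of the sets $\gS(N)$ for $N\lea M$ with $\|N\|\leq\mu$. For $\LS(\K)\leq\mu\leq\lambda$, let $NT(\mu,\lambda,\kappa)$ be the supremum of $|\Gamma|$, where $\Gamma\subseteq\gS(M,\leq\mu)$ for some $M$ of size $\lambda$ and $\Gamma$ has no consistent subset of size $\kappa$.
\end{defin}

\begin{defin}
A \emph{$(\mu,\lambda,\kappa)$-tree} is a family of types $p_\eta\in\gS(B_\eta)$, for $\eta\in{}^{<\mu}\lambda$, such that:
\begin{enumerate}
\item $\{p_{\rho\rest i}:i<\mu\}$ is consistent for each branch $\rho\in{}^\mu\lambda$;
\item $\{p_{\eta^\frown\alpha}:\alpha\in X\}$ is inconsistent for each $\eta$ and each $X\subseteq\lambda$ of size $\kappa$.
\end{enumerate}
As in \cite[3.5]{gm}, for $\mu,\lambda\geq\LS(\K)$ and $k<\omega$, the class $\K$ has the \emph{$(\mu,\lambda,k)$-tree property} if there is a $(\mu,\lambda,k)$-tree with $|B_\eta|<\LS(\K)$ for all $\eta$. It has the \emph{$k$-tree property} if this holds for all $\mu,\lambda\geq\LS(\K)$, and the \emph{tree property} if it has the $k$-tree property for some $k<\omega$.
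\end{defin}

An arbitrary increasing chain of Galois-types need not have an upper bound, but a coherently constructed one does; see \cite[11.3]{bal}. We use this well-known fact in the following form.

\begin{lemma}\label{game}
Let $\gamma$ be an ordinal. Two players build an increasing sequence $\langle r_i:i\leq\gamma\rangle$ of types over models. The first chooses $r_0$ and each $r_{i+1}$. At a limit ordinal $i$, the second must choose a type over $\bigcup_{j<i}\dom(r_j)$ extending all earlier types. The second player has a strategy which always provides a move.
\end{lemma}

\begin{proof}
Fix a realization $a$ of $r_0$. For a model $B$ and a $\K$-embedding $f:B\to\ce$, put $t(f)=\gtp(g^{-1}(a)/B)$, where $g\in\Aut(\ce)$ extends $f$. This is independent of $g$, and $t(f')$ extends $t(f)$ whenever $f'\supseteq f$.

Suppose that $B\lea B'$ and that $r=\gtp(c/B')$ extends $t(f)$. Choose $h\in\Aut_B(\ce)$ with $h(c)=g^{-1}(a)$. Then $f'=(g\circ h)\rest B'$ extends $f$, and $t(f')=r$.

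The second player maintains an increasing sequence of embeddings $f_i$ with $t(f_i)=r_i$, starting with the identity on $\dom(r_0)$. The previous paragraph handles successor steps. At a limit $i$, the map $f_i=\bigcup_{j<i}f_j$ is a $\K$-embedding by the chain axioms, and the move is $t(f_i)$.
\end{proof}

A standard chain condition argument from forcing now shows that, in every AEC with a monster model, small values of the third argument of $NT$ make no difference.

\begin{prop}
If $\LS(\K)\leq\mu\leq\lambda$, then $NT(\mu,\lambda,\mu^+)=NT(\mu,\lambda,2)$.
\end{prop}

\begin{proof}
The inequality $\geq$ is clear. Put $\chi=NT(\mu,\lambda,2)$. Realized types show that $\chi\geq\lambda$. Let $\|M\|=\lambda$ and let $p_\alpha\in\gS(M,\leq\mu)$, for $\alpha<\chi^+$, be distinct. Call $r\in\gS(M,\leq\mu)$ \emph{thin} if $\{r,p_\alpha\}$ is consistent for at most $\chi$ indices $\alpha$. A maximal pairwise inconsistent family of thin types has size at most $\chi$, so some $p_\beta$ is inconsistent with each of its members. By maximality, $p_\beta$ has no thin extension.

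Use Lemma \ref{game} with $\gamma=\mu^+$ and $r_0=p_\beta$. For $i<\mu^+$ the type $r_i\in\gS(M,\leq\mu)$ is not thin. Hence we can let $r_{i+1}\in\gS(M,\leq\mu)$ extend both $r_i$ and some $p_\alpha$ not used before. The last type extends $\mu^+$ of the $p_\alpha$.
\end{proof}

To reach $(2^\mu)^+$ and beyond we need independence. The next notion will replace the witness property.

\begin{defin}
Let $\dnf$ be an independence relation and $R\lea M$. A type $r\in\gS(R)$ is \emph{terminal in $M$} if, whenever $R\lea N\lea M$, no extension of $r$ to $N$ forks over $R$.
\end{defin}

There is no restriction on the size of $N$ in this definition.

\begin{lemma}\label{terminal}
Let $\dnf$ be an independence relation with local character and let $\mu\geq\theta+\LS(\K)$. Every $p\in\gS(M,\leq\mu)$ has an extension in $\gS(M,\leq\mu)$ which is terminal in $M$.
\end{lemma}

\begin{proof}
Suppose that $r\in\gS(M,\leq\mu)$ has domain $R$ and is not terminal in $M$. Take $R\lea N\lea M$ and an extension $s\in\gS(N)$ of $r$ which forks over $R$. By local character and base monotonicity, there is $R'$ of size at most $\mu$ such that $R\lea R'\lea N$ and $s$ does not fork over $R'$. By transitivity, $s\rest R'$ forks over $R$. So $r$ has an extension in $\gS(M,\leq\mu)$ which forks over $R$.

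If the lemma fails for $p$, Lemma \ref{game} therefore gives an increasing sequence $r_i\in\gS(R_i)$, for $i\leq\theta^+$, such that $r_0=p$, the $R_i\lea M$ form a continuous chain, and $r_{i+1}$ forks over $R_i$. The construction can continue because $\|R_i\|\leq\mu$ for all $i<\theta^+$. The type $r_{\theta^+}$ does not fork over some submodel of $R_{\theta^+}$ of size at most $\theta$, and this submodel lies in some $R_i$ with $i<\theta^+$. By base monotonicity and monotonicity, $r_{i+1}$ does not fork over $R_i$. This is a contradiction.
\end{proof}

\section{Simple independence relations without the witness property}

In this section we prove the main results. We keep Notation \ref{not} and work under the following assumption, which every simple independence relation satisfies.

\begin{hypothesis}\label{hyp}
$\dnf$ is an independence relation with local character, and type-amalgamation holds for types of single elements.
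\end{hypothesis}

\subsection{Counting types}

Part (1) of the next lemma is essentially \cite[5.11]{gm}, which adapts an argument of Shelah found in \cite[4.9]{gil} and \cite[2.4]{les}. The preparation by Fodor's lemma is taken from there. The new point is part (2).

\begin{lemma}\label{chain}
Let $\mu\geq\theta+\LS(\K)$ and let $\nu=\nu^{\mu^*}$ be infinite. Suppose that, for each $\alpha<\nu^+$, we have $R\lea N_\alpha\lea M$ with $\|N_\alpha\|\leq\mu$ and a type $q_\alpha\in\gS(N_\alpha)$ which does not fork over $R$.
\begin{enumerate}
\item There is an infinite $X\subseteq\nu^+$ such that $\{q_\alpha:\alpha\in X\}$ is consistent.
\item If all the $q_\alpha$ extend one type $r\in\gS(R)$ which is terminal in $M$, then $X$ can be chosen of size $\nu^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an increasing continuous chain $\langle M_\alpha:\alpha<\nu^+\rangle$ of submodels of $M$ of size at most $\nu$, with $R\lea M_0$ and $N_\alpha\lea M_{\alpha+1}$. By extension, let $q'_\alpha\in\gS(M_{\alpha+1})$ extend $q_\alpha$ and not fork over $R$. By local character and base monotonicity, choose $R_\alpha$ of size at most $\mu^*$ such that
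\[ R\lea R_\alpha\lea M_\alpha\quad\text{and}\quad N_\alpha\dnf_{R_\alpha}M_\alpha. \]

Since $(\mu^*)^+\leq 2^{\mu^*}\leq\nu$, the ordinals of cofinality $(\mu^*)^+$ form a stationary subset of $\nu^+$. For each such $\alpha$ there is $\beta<\alpha$ with $R_\alpha\subseteq M_\beta$. By Fodor's lemma, one $\beta$ works for $\nu^+$ many $\alpha$. The model $M_\beta$ has at most $\nu^{\mu^*}=\nu$ submodels of size at most $\mu^*$, and there are at most $2^{\mu^*}\leq\nu$ types over each. Hence there are a set $S\subseteq\nu^+$ of size $\nu^+$, a model $R^*$ and a type $q^*\in\gS(R^*)$ such that
\[ R_\alpha=R^*\quad\text{and}\quad q'_\alpha\rest R^*=q^*\qquad\text{for all }\alpha\in S. \]
Note that $q^*$ does not fork over $R$.

\smallskip
\noindent\underline{Claim.} Let $\alpha\in S$ and $R^*\lea B\lea M_\alpha$. If $s\in\gS(B)$ extends $q^*$ and does not fork over $R$, then $s$ and $q_\alpha$ have a common extension in $\gS(M_{\alpha+1})$ which does not fork over $R$.

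\smallskip
Put $A=N_\alpha\cup R^*$. Monotonicity and normality give $A\dnf_{R^*}B$. The types $q'_\alpha\rest A$ and $s$ extend $q^*$. By base monotonicity and monotonicity, they do not fork over $R^*$. Type-amalgamation gives a common extension in $\gS(M_{\alpha+1})$ which does not fork over $R^*$. Its restriction to $R^*$ is $q^*$, so by transitivity it does not fork over $R$. This proves the claim.

\smallskip
Enumerate $S$ increasingly as $\langle\alpha_i:i<\nu^+\rangle$. Let $\gamma=\omega$ for (1) and $\gamma=\nu^+$ for (2). We build an increasing sequence $\langle s_i:i\leq\gamma\rangle$ with $s_0=q^*$. At successor steps, the claim provides $s_{i+1}\in\gS(M_{\alpha_i+1})$ extending $s_i$ and $q_{\alpha_i}$. At limit steps we use the strategy of Lemma \ref{game}.

For each $i<\gamma$ we have $R^*\lea\dom(s_i)\lea M_{\alpha_i}$. To apply the claim it thus suffices to know that $s_i$ does not fork over $R$. This is true by construction if $i$ is zero or a successor, which covers (1). In (2) it is also true at limits, because $s_i$ extends the terminal type $r$ and its domain is a submodel of $M$. Finally, $s_\gamma$ extends $q_{\alpha_i}$ for all $i<\gamma$.
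\end{proof}

\begin{theorem}\label{main}
Let $\theta+\LS(\K)\leq\mu\leq\lambda$, let $\nu=\nu^{\mu^*}$ be infinite, and put $\chi=\lambda^{<\delta}+\nu$. Suppose that $\|M\|=\lambda$ and $p_\alpha\in\gS(M,\leq\mu)$ for $\alpha<\chi^+$. Then $\{p_\alpha:\alpha\in X\}$ is consistent for some $X\subseteq\chi^+$ of size $\nu^+$.

Consequently, for every cardinal $\kappa\geq2$,
\[ NT(\mu,\lambda,\kappa^+)\leq\lambda^{<\delta}+\kappa^{\mu^*}. \]
\end{theorem}

\begin{proof}
We first check, as in \cite[5.12]{gm}, that a pairwise inconsistent subset of $\gS(M,\leq\mu)$ has size at most $\chi$. Suppose that $\chi^+$ members of $\gS(M,\leq\mu)$ are given. Extend each to a type over $M$, and choose for the extension a base in the family $\mathcal R$ of Lemma \ref{bases}(2). The same base $R$ is chosen $\chi^+$ times. Restrict each of these extensions to a submodel of size at most $\mu$ containing $R$ and the original domain. By Lemma \ref{chain}(1), infinitely many of the given types have a common realization.

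Now let $\mathcal A$ be maximal among the pairwise inconsistent subsets of $\gS(M,\leq\mu)$ consisting of types terminal in $M$. Then $|\mathcal A|\leq\chi$. By Lemma \ref{terminal}, each $p_\alpha$ has a terminal extension in $\gS(M,\leq\mu)$. By maximality this extension, and hence $p_\alpha$, is consistent with a member of $\mathcal A$. So there are $r\in\mathcal A$ and $Y\subseteq\chi^+$ of size $\nu^+$ such that $\{r,p_\alpha\}$ is consistent for every $\alpha\in Y$.

Let $R=\dom(r)$. For $\alpha\in Y$, choose a realization $a_\alpha$ of $\{r,p_\alpha\}$ and a model $N_\alpha\lea M$ of size at most $\mu$ containing $R\cup\dom(p_\alpha)$. The type $q_\alpha=\gtp(a_\alpha/N_\alpha)$ extends $p_\alpha$ and $r$. It does not fork over $R$ because $r$ is terminal in $M$. Lemma \ref{chain}(2) now gives the required set $X\subseteq Y$.

For the last assertion, take $\nu=\kappa^{\mu^*}$.
\end{proof}

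In particular \eqref{old} needs no locality assumption. Its arithmetic assumption on $\mu$ can often be omitted too.

\begin{cor}\label{clean}
Let $\dnf$ be simple and $\LS(\K)+\kappa(\dnf)\leq\mu\leq\lambda$. Then
\[ NT(\mu,\lambda,(2^\mu)^+)\leq\lambda^{<\delta}+2^\mu\leq\lambda^{\kappa(\dnf)}+2^\mu, \]
except possibly when $2^\mu<\lambda<2^{\mu^*}$. There is no exception if $\mu^{<\ell(\dnf)}=\mu$, or if GCH holds and $\mu\geq\ell(\dnf)$.
\end{cor}

\begin{proof}
If $\lambda\leq2^\mu$, then $|\gS(M,\leq\mu)|\leq\lambda^\mu\cdot2^\mu=2^\mu$ for each $M$ of size $\lambda$. If $\lambda\geq2^{\mu^*}$, apply Theorem \ref{main} with $\kappa=2^\mu$. When $\mu^{<\ell(\dnf)}=\mu$ we have $\mu^*=\mu$. When $\mu\geq\ell(\dnf)$ we have $\mu^*\leq2^\mu$, so GCH gives $2^{\mu^*}\leq(2^\mu)^+$.
\end{proof}

\subsection{Failure of the tree property}

Counting branches excludes very wide trees. To obtain the exact width for finite inconsistency, we instead locate one node at which Lemma \ref{chain} applies.

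\begin{theorem}\label{trees}
Let $\sigma\geq\theta+\LS(\K)$, and consider trees whose parameter sets $B_\eta$ have size at most $\sigma$.
\begin{enumerate}
\item There is no $(\delta,(2^{\sigma^*})^+,\aleph_0)$-tree.
\item For every cardinal $\kappa\geq2$ there is $\lambda$ for which there is no $(\delta,\lambda,\kappa)$-tree.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\nu=2^{\sigma^*}$ and $\lambda=\nu^+$, and suppose that $\langle p_\eta:\eta\in{}^{<\delta}\lambda\rangle$ is such a tree. Choose models $N_\eta$, for $\eta\in{}^{\leq\delta}\lambda$, which are increasing and continuous along each branch and satisfy $B_{\eta^\frown\alpha}\subseteq N_{\eta^\frown\alpha}$. Since $\delta\leq\theta^+$, we can arrange that $\|N_\eta\|\leq\sigma$ whenever $\eta$ has length less than $\delta$.

For each branch $\rho$, let $a_\rho$ realize the types along $\rho$. By Lemma \ref{bases}(1), there is $i(\rho)<\delta$ such that $\gtp(a_\rho/N_\rho)$ does not fork over $N_{\rho\rest i(\rho)}$.

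We claim that there is a node $\eta$, of some length $j<\delta$, such that for every $\alpha<\lambda$ some branch $\rho_\alpha$ through $\eta^\frown\alpha$ has $i(\rho_\alpha)=j$. Otherwise define a branch $\rho$ recursively, choosing $\rho(j)$ so that no branch $\rho'$ through $\rho\rest(j+1)$ has $i(\rho')=j$. Taking $j=i(\rho)$ and $\rho'=\rho$ gives a contradiction.

For this node, $q_\alpha=\gtp(a_{\rho_\alpha}/N_{\eta^\frown\alpha})$ extends $p_{\eta^\frown\alpha}$ and does not fork over $N_\eta$. Apply Lemma \ref{chain}(1) with $\mu=\sigma$, $R=N_\eta$, and any model $M$ containing all the $N_{\eta^\frown\alpha}$. We obtain an infinite $X$ for which $\{p_{\eta^\frown\alpha}:\alpha\in X\}$ is consistent, contrary to the definition of a tree.

(2) Here we count branches, as in \cite[4.4]{gm}. Put $\mu=\sigma+\delta$ and $\nu=\kappa^{\mu^*}$. Let $\lambda>\nu$ be a strong limit cardinal of cofinality $\delta$, so that $\lambda^{<\delta}=\lambda<\lambda^\delta$. Given a $(\delta,\lambda,\kappa)$-tree, take $M$ of size $\lambda$ containing all its parameter sets. For each branch, choose a member of $\gS(M,\leq\mu)$ extending the types along it.

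There are at least $\lambda^+$ branches. By Theorem \ref{main}, there is a set $X$ of $\nu^+$ branches whose types have a common realization. At each node, fewer than $\kappa$ immediate successors lie on branches from $X$. Labelling these successors by distinct ordinals below $\kappa$ gives an injection of $X$ into ${}^\delta\kappa$. Thus $|X|\leq\kappa^\delta\leq\nu$, a contradiction.
\end{proof}

\begin{cor}\label{ntp}
If $\K$ has a simple independence relation, then $\K$ does not have the tree property. More precisely, for $\sigma=\theta+\LS(\K)$, the $(\mu,\lambda,k)$-tree property fails whenever $\mu\geq\delta$, $\lambda>2^{\sigma^*}$ and $k<\omega$.
\end{cor}

\begin{proof}
A $(\mu,\lambda,k)$-tree with these parameters restricts to a $(\delta,(2^{\sigma^*})^+,\aleph_0)$-tree.
\end{proof}

\section{Examples}

We no longer assume Hypothesis \ref{hyp}.

\subsection{Sharpness of the bounds}

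For an infinite cardinal $\tau$, let $T_\tau$ be the disjoint union of two familiar theories. The first is the theory of ${}^\tau\omega$ with the equivalence relations $E_i$, for $i<\tau$, where $\eta E_i\rho$ means $\eta(i)=\rho(i)$. The second is the theory of $\tau$ independent random graph relations $G_i$, for $i<\tau$. Both eliminate quantifiers. The first is stable and the second is simple, so $T_\tau$ is simple.

\begin{prop}\label{sharp}
For non-forking in $\K=(\Mod(T_\tau),\preceq)$ we have $\LS(\K)=\theta=\tau$, and $\mu^*=\mu$ for $\mu\geq\tau$. Moreover:
\begin{enumerate}
\item For $\mu,\lambda\geq\tau$ and $2\leq k<\omega$, the $(\mu,\lambda,k)$-tree property holds if and only if $\mu=\tau$ or $\lambda\leq2^\tau$.
\item $NT(\mu,\lambda,\kappa)=\lambda^\tau+2^\mu$ whenever $\tau\leq\mu\leq\lambda$ and $2\leq\kappa\leq(2^\mu)^+$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\LS(\K)=\tau$ and $\kappa_\alpha(\dnf)\leq\alpha+\tau$. So Corollary \ref{ntp} gives the forward implication in (1), and Theorem \ref{main} gives the upper bound in (2).

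Choose elements $c_{i,\alpha}$ of the first sort, for $i<\tau$ and $\alpha<\lambda$, which are pairwise inequivalent under every $E_j$. For $\eta$ of length $i$, let $p_{\eta^\frown\alpha}$ be the type over $c_{i,\alpha}$ saying that $xE_jc_{i,\alpha}$ holds exactly for $j=i$. At the root and at limit nodes, use the type of the sort over $\emptyset$. This is a $(\tau,\lambda,2)$-tree. As $\lambda$ is arbitrary, Corollary \ref{ntp} also shows that $\theta=\tau$.

Next choose distinct elements $d_i$ of the second sort, for $i<\mu$, and list the subsets of $\tau$ as $\langle Y_\alpha:\alpha<2^\tau\rangle$. For $\eta$ of length $i$, let $p_{\eta^\frown\alpha}$ say that $x$ is an element of the second sort other than $d_i$ and that $\{j:xG_jd_i\}=Y_\alpha$. Treating the remaining nodes as before gives a $(\mu,2^\tau,2)$-tree. This proves (1).

For (2), take $M$ of size $\lambda$ containing all these elements. The branches of the first tree give $\lambda^\tau$ pairwise inconsistent members of $\gS(M,\leq\mu)$. There are also $2^\mu$ types over any submodel of size $\mu$ containing the $d_i$.
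\end{proof}

Similarly, the random graph attains the supersimple bound $\lambda+2^\mu$.

For a stable independence relation one has $NT(\mu,\lambda,\kappa^+)\leq\lambda^\theta+\kappa$ \cite[4.2]{gm}. This might suggest the bound $\lambda^\theta+2^\mu+\kappa$ in the simple case. A diagonalization in the style of Luzin shows that this bound fails under GCH.

\begin{prop}\label{luzin}
Let $\kappa$ be a strong limit cardinal of cofinality $\omega_1$ with $2^\kappa=\kappa^+$. For the random graph,
\[ NT(\aleph_1,\kappa,\kappa^+)=\kappa^{\aleph_1}>\kappa^{\aleph_0}+2^{\aleph_1}+\kappa. \]
\end{prop}

\begin{proof}
We have $\kappa^{\aleph_1}=\kappa^+$, while the right side is $\kappa$. The upper bound follows from Theorem \ref{main}.

Let $M$ be a model of size $\kappa$, with edge relation $G$, and list $\gS(M)$ as $\langle s_\beta:\beta<\kappa^+\rangle$. Given $\alpha<\kappa^+$, write $\alpha=\bigcup_{i<\omega_1}F_i$ with $|F_i|<\kappa$. Since $2^{|F_i|}<\kappa$, we can choose $u_i,v_i\in M$ for $i<\omega_1$, all distinct, such that $s_\beta$ contains $xGu_i\leftrightarrow xGv_i$ for every $\beta\in F_i$. Let $p_\alpha\in\gS(M,\leq\aleph_1)$ contain $xGu_i\wedge\neg xGv_i$ for all $i$.

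Then $s_\beta$ can extend $p_\alpha$ only if $\alpha\leq\beta$. So each element of $\ce$ realizes $p_\alpha$ for at most $\kappa$ indices $\alpha$. Hence $\{p_\alpha:\alpha<\kappa^+\}$ has size $\kappa^+$ and has no consistent subset of that size.
\end{proof}

\subsection{A class without the witness property}

Failures of locality for Galois-types are well known; see \cite{bsh}, and \cite{hmw} for recent examples. We need one that coexists with a simple independence relation.

Let $\K^{\mathrm{ev}}$ consist of the structures with four possibly empty sorts $P,X,H,V$, a surjection $e:X\to P$, functions $\pi_n:X\to H$ for $n<\omega$, and a graph on $V$, such that
\[ e(x)=e(y)\quad\Longrightarrow\quad\pi_n(x)=\pi_n(y)\text{ for all but finitely many }n. \]
We say that $x$ \emph{lies over} $e(x)$. Ordered by substructure, this is an AEC with L\"owenheim--Skolem number $\aleph_0$.

Suppose that two members $A,B$ extend a member $M$ and that $A\cap B=M$. Then $A\cup B$ is a member, whichever edges are put between the vertices of $A\setminus M$ and those of $B\setminus M$. Indeed, if $x\in A$ and $y\in B$ lie over the same point, then some element of $M$ lies over it too, and we can compare both with that element. So the class has disjoint amalgamation, joint embedding and no maximal models. In its monster model, a union of models is a model.

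Define $A\dnf_M B$ to mean that there are models $A'\supseteq A\cup M$ and $B'\supseteq B\cup M$ with $A'\cap B'=M$.

\begin{theorem}\label{example}
The relation $\dnf$ is a simple independence relation on $\K^{\mathrm{ev}}$. The class is unstable and is not $(<\aleph_0)$-tame. No simple independence relation on it is supersimple or has the $(<\aleph_0)$-witness property for singletons.
\end{theorem}

\begin{proof}
We start with three observations.

(a) \emph{Given $x\in X$, $m<\omega$ and a set $Z$, there is $y\notin Z$ over $e(x)$ with $\pi_n(y)=\pi_{\max(n,m)}(x)$ for all $n$.} Adjoin such a point to a model containing $Z\cup\{x\}$, and embed the result in $\ce$ over that model.

(b) \emph{Given models $C_1,C_2$ and a set $Z$, there is a model $C\supseteq C_1\cap C_2$ with $C\cap Z\subseteq C_1\cap C_2$.} The set $C_1\cap C_2$ is closed under the functions, so only the surjectivity of $e$ may fail. For each $a\in P\cap C_1\cap C_2$, choose $x_1\in C_1$ and $x_2\in C_2$ over $a$, and $m$ such that $\pi_n(x_1)=\pi_n(x_2)$ for $n\geq m$. Adjoin the point $y$ given by (a) for $x_1$, $m$ and $Z$. All its values $\pi_n(y)$ already lie in $C_1\cap C_2$.

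(c) \emph{If $C,B,N$ are models with $C\cap B=M$ and $B\subseteq N$, then $f[C]\cap N=M$ for some $f\in\Aut_B(\ce)$.} Amalgamate $C\cup B$ and $N$ disjointly over $B$.

\smallskip
\noindent\underline{The axioms.} Invariance, monotonicity, normality and symmetry are immediate. For base monotonicity, replace the witness $A'$ by $A'\cup N$. Existence follows from (c) with $B=M$.

For transitivity, suppose that $M\lea N$, $A\dnf_M N$ and $A\dnf_N B$. Take models $C_1\supseteq A\cup M$, $C_2\supseteq A\cup N$ and $B'\supseteq B\cup N$ with $C_1\cap N=M$ and $C_2\cap B'=N$. By (b), there is a model $C\supseteq A\cup M$ with $C\cap B'\subseteq C_1\cap C_2\cap B'=M$.

For uniform local character, let a set $A$ and a model $N$ be given. Choose a model $C\supseteq A$ and then $M\lea N$ containing $C\cap N$, both of size at most $|A|+\aleph_0$. Then $(C\cup M)\cap N=M$, so $A\dnf_M N$.

For type-amalgamation, let $M,A,B,N,q_1,q_2$ be as in the definition, and let $A',B'$ witness $A\dnf_M B$. Enlarging $N$, we may assume that it contains $A'\cup B'$. By (c), for $l=1,2$ there are a realization $\bar c_l$ of $q_l$ and a model $C_l\supseteq M\cup\bar c_l$ with $C_l\cap N=M$. Choose $h\in\Aut_M(\ce)$ with $h(\bar c_1)=\bar c_2$. Applying (b) to $C_1$, $h^{-1}[C_2]$ and $Z=N\cup h^{-1}[N]$ gives a model $C\supseteq M\cup\bar c_1$ such that
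\[ C\cap N=M=h[C]\cap N. \]
Modify the structure $C\cup N$ by declaring vertices $u\in C\setminus M$ and $v\in B'\setminus M$ adjacent exactly when $h(u)$ and $v$ are adjacent in $\ce$. Let $g$ embed the modified structure in $\ce$ over $N$. Since $A'\cap B'=M$, the structure $C\cup A'$ was not changed, so $g(\bar c_1)$ realizes $q_1$. The map which is $g\circ h^{-1}$ on $h[C]$ and the identity on $B'$ is an isomorphism between models, so $g(\bar c_1)$ realizes $q_2$. Finally $g[C]\cap N=M$, so $g(\bar c_1)\dnf_M N$.

\smallskip
\noindent\underline{The remaining assertions.} There are $2^\lambda$ types over a model of infinite size $\lambda$ with $\lambda$ vertices, so the class is unstable.

Fix a countable model $M$. Extend it by distinct new elements $a$, $x$ and $b_n$ for $n<\omega$, where $e(x)=a$ and $\pi_n(x)=b_n$. Put $N_k=M\cup\{b_n:n<k\}$ and $N=\bigcup_kN_k$.

We claim that $\gtp(a/M)$ has only one extension to $N_k$. Let $a'$ realize it. Then $a'\notin M$, and there is $x'$ over $a'$ whose values $b'_n=\pi_n(x')$ are distinct and outside $M$. Choose $m\geq k$ such that $b'_n\notin N_k$ for $n\geq m$. Let $y,y'$ be given by (a) for $x,x'$ and this $m$. The models
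\[ N_k\cup\{a,y\}\cup\{b_n:n\geq m\}\quad\text{and}\quad N_k\cup\{a',y'\}\cup\{b'_n:n\geq m\} \]
are isomorphic over $N_k$ by a map sending $a$ to $a'$. This proves the claim.

Let $\dnf'$ be any simple independence relation on the class. By the claim and existence, $a\dnf'_M N_k$ for every $k$. On the other hand, $\gtp(a/N)$ forks over $M$ in the sense of $\dnf'$. To see this, use disjoint amalgamation to find arbitrarily many $f_\alpha\in\Aut_M(\ce)$ such that the sets $f_\alpha[N]\setminus M$ are pairwise disjoint. If $z$ lies over a realization of $f_\alpha(\gtp(a/N))$, then $\pi_n(z)=f_\alpha(b_n)$ for almost all $n$. These conjugate types are therefore pairwise inconsistent. By invariance and Lemma \ref{chain}(1), they fork over $M$.

Thus $\dnf'$ fails the $(<\aleph_0)$-witness property for singletons. By transitivity $\gtp(a/N)$ forks over every $N_k$, so $\dnf'$ is not supersimple. Finally, $\gtp(a/N)$ and a non-forking extension of $\gtp(a/M)$ to $N$ are distinct, but by the claim they agree on every finite subset of $N$. So the class is not $(<\aleph_0)$-tame.
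\end{proof}

\subsection{Failure of the converse}

\begin{prop}\label{converse}
Let $\K$ be the class of nonempty sets with an equivalence relation having at most three classes, ordered by substructure. Then $\K$ is an AEC with a monster model and without the tree property, but no independence relation on $\K$ has type-amalgamation.
\end{prop}

\begin{proof}
The class is an AEC with $\LS(\K)=\aleph_0$ and no maximal models. To amalgamate two extensions of $M$, label the classes of each injectively by $0,1,2$, in the same way on $M$, and identify classes with equal labels. Joint embedding is similar. The monster model is also the monster model of the stable theory $T$ of three infinite classes. The tree property depends only on the monster model and the L\"owenheim--Skolem number, so it fails by Corollary \ref{ntp} applied to $\Mod(T)$.

Let $\dnf$ be an independence relation on $\K$. Take $M\lea N$, where $M$ has one class and $N$ has three. By existence, there is $c$ outside the class of $M$ with $c\dnf_M N$. Choose $u\in N$ equivalent to $c$, and $v\in N$ in the third class. There are automorphisms over $M$ sending $u$ to $c$ and to $v$, respectively. Let $q_1\in\gS(M\cup\{c\})$ and $q_2\in\gS(M\cup\{v\})$ be the corresponding images of $\gtp(c/M\cup\{u\})$.

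These types agree on $M$ and do not fork over $M$. Also $M\cup\{c\}\dnf_M M\cup\{v\}$. A common realization of $q_1$ and $q_2$ would be equivalent to both $c$ and $v$, which is impossible.
\end{proof}

\section{Future work}

Corollary \ref{clean} leaves an interval of cardinals, empty under the assumptions of \cite{gm}, in which we obtain only the term $2^{\mu^*}$ in place of $2^\mu$. A positive answer to the following question would remove it for large $\mu$.

\begin{question}
If $\dnf$ is a simple independence relation, is $\kappa_\mu(\dnf)\leq\mu$ for all sufficiently large $\mu$?
\end{question}

The obstruction in Proposition \ref{converse} comes from a base which omits some equivalence classes, and it disappears over saturated models. A weaker converse is therefore still possible.

\begin{question}
Suppose that $\K$ satisfies the conclusion of Theorem \ref{trees}(2) for some regular $\delta$ and all $\sigma$. Is there a relation satisfying the axioms of a simple independence relation over sufficiently saturated models?
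\end{question}

\begin{thebibliography}{99}

\bibitem{bal} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem{bsh} J. T. Baldwin and S. Shelah, \emph{Examples of non-locality}, J. Symbolic Logic \textbf{73} (2008), 765--782.

\bibitem{cas} E. Casanovas, \emph{The number of types in simple theories}, Ann. Pure Appl. Logic \textbf{98} (1999), 69--86.

\bibitem{gil} R. Grossberg, J. Iovino and O. Lessmann, \emph{A primer of simple theories}, Arch. Math. Logic \textbf{41} (2002), 541--580.

\bibitem{gm} R. Grossberg and M. Mazari-Armida, \emph{Simple-like independence relations in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{172} (2021). Numbering refers to arXiv:2003.02705.

\bibitem{hmw} D. Herden, M. Mazari-Armida and M. D. Walton, \emph{Examples of non-tame abstract elementary classes of abelian groups}, arXiv:2605.07893.

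\bibitem{kam} M. Kamsma, \emph{The Kim--Pillay theorem for abstract elementary categories}, arXiv:2003.00319.

\bibitem{kam2} M. Kamsma, \emph{NSOP$_1$-like independence in AECats}, arXiv:2110.13667.

\bibitem{kr} M. Kamsma and J. Rosick\'y, \emph{Unstable independence from the categorical point of view}, arXiv:2310.15804.

\bibitem{kim0} B. Kim, \emph{Forking in simple unstable theories}, J. London Math. Soc. \textbf{57} (1998), 257--267.

\bibitem{kipi} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic \textbf{88} (1997), 149--164.

\bibitem{les} O. Lessmann, \emph{Counting partial types in simple theories}, Colloq. Math. \textbf{83} (2000), 201--208.

\bibitem{sh93} S. Shelah, \emph{Simple unstable theories}, Ann. Math. Logic \textbf{19} (1980), 177--203.

\end{thebibliography}

\end{document}
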